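\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Rfl}{\mathrm{Rfl}}
\newcommand{\Ser}{\mathrm{Ser}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Eucl}{\mathrm{Eucl}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\NEXPTIME}{\textup{NEXPTIME}}
\newcommand{\hR}{\widehat{R}}

\title{A Short Proof of the Complexity Bounds for Graded Modal Logic\\
over Transitive and Euclidean Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graded modal logic has operators that count accessible worlds. Kazakov and
Pratt-Hartmann showed that its satisfiability problem is \NEXPTIME-complete
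over transitive frames and \NP-complete over Euclidean frames. We give short
proofs of both theorems, for all the frame classes they cover and for both
unary and binary coding of numbers. Over transitive frames, a single induction
selects a model of exponential size, and three formula schemes, which count
only up to one, force the Boolean lattice used for the lower bound. The only
results we assume are the hardness of propositional satisfiability and of
exponential tiling.
\end{abstract}

\section{Introduction}

\emph{Graded modal logic}~\cite{Fine72} extends propositional logic with
formulas $\Diamond_{\geq C}\phi$ and $\Diamond_{\leq C}\phi$, which put a lower
or an upper bound $C$ on the number of accessible worlds satisfying $\phi$.
Write $\Rfl$, $\Ser$, $\Sym$, $\Tr$ and $\Eucl$ for the classes of reflexive,
serial, symmetric, transitive and Euclidean frames. Throughout, $\cF$ is a set
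of some of these five classes, and we consider satisfiability over
$\bigcap\cF$.

If $\cF$ contains neither $\Tr$ nor $\Eucl$, tree-shaped models suffice and the
problem is \PSPACE-complete, by the method of Tobies~\cite{Tobies01} (see the
discussion in~\cite{KP09}). The other cases are settled by the two main
theorems of Kazakov and Pratt-Hartmann~\cite{KP09}, which this note proves
again.

\begin{theorem}\label{thm:eucl}
If $\Eucl\in\cF$ or $\{\Sym,\Tr\}\subseteq\cF$, then satisfiability of graded
modal formulas over $\bigcap\cF$ is \NP-complete.
\end{theorem}

\noindent
The original proof translates formulas and frame conditions into one-variable
first-order logic with counting, and then invokes the \NP{} bound for that
logic~\cite{KR07,PH08}. That bound rests on an exchange argument of Eisenbrand
and Shmonin~\cite{ES06}. In Section~\ref{sec:eucl} we apply their argument
directly to the worlds of a model, so that no translation is needed.

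\begin{theorem}\label{thm:trans}
If $\Tr\in\cF\subseteq\{\Rfl,\Ser,\Tr\}$, then satisfiability of graded modal
formulas over $\bigcap\cF$ is \NEXPTIME-complete. The upper bound holds with
subscripts written in binary, and the lower bound holds with all subscripts at
most~$1$.
\end{theorem}

\noindent
This is the harder theorem, and its proof in Section~\ref{sec:trans} is our
main contribution. The upper bound in~\cite{KP09} puts the formula in normal
form and then transforms a model four times: to make its depth finite, to make
its depth small, to bound its branching, and to bound its clusters. We keep the
formula, enlarge the accessibility relation by an explicit definition, and
select a small set of worlds by one induction. The lower bound in~\cite{KP09}
builds a product of two binary trees, and attaches further worlds to link
neighbouring grid points and pass colours between them. We use the lattice of
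subsets of a finite set. Each subset names a \emph{pair} of grid points, so the
tiling conditions become propositional.

Several ingredients come from earlier work. Adding edges while respecting upper
bounds on counts is the idea behind the finite model construction of Kazakov,
Sattler and Zolin~\cite{KSZ07}. Our enlarged relation is a counting version of
Lemmon's transitive filtration (see~\cite[Section~2.3]{BdRV01}), and the choice
of an extremal world is in the tradition of selective
filtration~\cite{Fine85}. From~\cite{KP09} we take the decreasing index sets
$I(w)$ as a measure of depth, and the use of $\Diamond_{\leq1}$ to make two
paths of length two meet. The encoding by letters that depend on prescribed
sets of bits is that of dependency quantified Boolean formulas, due to
Peterson, Reif and Azhar~\cite{PRA01}.

Later research has moved to richer languages. For description logics with
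nominals and counting over transitive roles, Kaminski and Smolka~\cite{KS10}
give a terminating tableau calculus, and Guti\'errez-Basulto,
Ib\'a\~nez-Garc\'ia and Jung~\cite{GIJ17} give tight complexity bounds. Converse
modalities are treated in~\cite{BKW21,GGIJM19}. Feng~\cite{Feng26} proves
completeness and decidability for a logic that compares counts, using weighted
models and the stabilization of finite counts along a transitive relation;
both devices have counterparts below.

\section{Preliminaries}\label{sec:prelim}

Formulas are built from proposition letters and $\top$ by the Boolean
connectives and the operators $\Diamond_{\geq C}$ and $\Diamond_{\leq C}$, for
$C\in\mathbb{N}=\{0,1,\dots\}$. The size $\|\phi\|$ of $\phi$ is its length
with subscripts in binary. A \emph{frame} is a pair $(W,R)$ with
$W\neq\emptyset$ and $R\subseteq W\times W$. We call the elements of
$R(w)=\{v\mid wRv\}$ the \emph{successors} of $w$. A frame is \emph{serial} if
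every world has a successor, and \emph{Euclidean} if $wRv$ implies
$R(w)\subseteq R(v)$. It is transitive just when $wRv$ implies
$R(v)\subseteq R(w)$, so symmetric transitive frames are Euclidean.

A \emph{structure} $\fA=(W,R,V)$ adds to a frame a set $V(p)\subseteq W$ for
each letter $p$. We put $\fA\models_w\Diamond_{\geq C}\psi$ if at least $C$
successors of $w$ satisfy $\psi$, and $\fA\models_w\Diamond_{\leq C}\psi$ if at
most $C$ do. Letters and connectives have their usual meaning. We abbreviate
$\Diamond_{\geq1}\psi$ to $\Diamond\psi$, $\Diamond_{\leq0}\neg\psi$ to
$\Box\psi$, and $\psi\wedge\Box\psi$ to $\boxdot\psi$. A formula is
\emph{satisfiable over} a class of frames if it holds at some world of some
structure whose frame is in the class.

Both upper bounds use the following notation. Given $\phi$, read each
$\Diamond_{\leq C}$ as $\neg\Diamond_{\geq C+1}$. Let
\[
\Diamond_{\geq C_1}\psi_1,\ \dots,\ \Diamond_{\geq C_\ell}\psi_\ell
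\]
list the subformulas of $\phi$ that begin with a modal operator, together with
$\Diamond_{\geq1}\top$, and put $K=C_1+\dots+C_\ell$. Then $\ell$ and $\log K$
are $O(\|\phi\|)$. Given also a structure $\fA=(W,R,V)$, put
\[
X_i=\{v\in W\mid \fA\models_v\psi_i\},\qquad
I(w)=\{i\mid |R(w)\cap X_i|\geq C_i\}.
\]

\begin{lemma}\label{lem:transfer}
Let $(W',R')$ be a frame and $h:W'\to W$ a map. Let $\fA'=(W',R',V')$, where
$V'(p)=h^{-1}(V(p))$. Suppose that, for all $u\in W'$ and all $i$,
\begin{equation}\label{eq:transfer}
|R'(u)\cap h^{-1}(X_i)|\geq C_i \quad\Longleftrightarrow\quad i\in I(h(u)).
\end{equation}
Then $\fA'\models_u\phi$ if and only if $\fA\models_{h(u)}\phi$. Moreover, if
$R$ is serial, so is $R'$.
\end{lemma}

\begin{proof}
The equivalence holds for every subformula of $\phi$, by induction. At
$\Diamond_{\geq C_i}\psi_i$, the inductive hypothesis says that $\psi_i$ defines
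$h^{-1}(X_i)$ in $\fA'$, so \eqref{eq:transfer} is the required statement. The
other cases are immediate. For seriality, apply \eqref{eq:transfer} to the
index of $\Diamond_{\geq1}\top$.
\end{proof}

\section{Euclidean frames}\label{sec:eucl}

In this section $\cF$ is as in Theorem~\ref{thm:eucl}, so every frame in
$\bigcap\cF$ is Euclidean. We start with the familiar fact that only two
successor sets matter in such a frame.

\begin{lemma}\label{lem:shape}
For every world $w_0$ of a Euclidean frame $(W,R)$, there is a set
$U\supseteq R(w_0)$ such that $R(v)=U$ for all $v\in U$.
\end{lemma}

\begin{proof}
If $R(w_0)=\emptyset$, take $U=\emptyset$. Otherwise pick $u\in R(w_0)$ and take
$U=R(u)$, so that $u\in R(w_0)\subseteq U$. If $v\in U$, then
$U\subseteq R(v)$. Hence $vRu$, which gives $R(v)\subseteq U$.
\end{proof}

A \emph{weighted structure} is a finite structure with a positive integer
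$m(w)$ attached to each world $w$. Its \emph{expansion} replaces $w$ by $m(w)$
copies, each satisfying the same letters as $w$. A copy of $v$ is a successor
of a copy of $w$ exactly when $wRv$. Each of the five frame properties holds of
the expansion if and only if it holds of the weighted structure.

\begin{lemma}\label{lem:weights}
If $\phi$ is satisfiable over $\bigcap\cF$, then it holds at some world of the
expansion of a weighted structure that has its frame in $\bigcap\cF$, total
weight at most $2K+1$, and at most $1+(2\ell+1)\log_2(2K+1)$ worlds.
\end{lemma}

\begin{proof}
Let $\fA\models_{w_0}\phi$ with $(W,R)\in\bigcap\cF$, and take $U$ from
Lemma~\ref{lem:shape}. For each $i$, and in each of the two sets
$R(w_0)\cap X_i$ and $U\cap X_i$, mark $C_i$ elements, or all elements if there
are fewer. Let $Y$ consist of $w_0$ and the marked worlds. Then
$Y\subseteq\{w_0\}\cup U$ and $|Y|\leq2K+1$. Let $\cE$ consist of $W$ and the
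at most $2\ell$ sets just considered. Among the functions $m:Y\to\mathbb{N}$
with
\begin{equation}\label{eq:weights}
m(w_0)=1,\qquad \sum_{v\in E\cap Y}m(v)=|E\cap Y|\quad(E\in\cE),
\end{equation}
which include the constant function $1$, choose one for which
$Z=\{v\mid m(v)>0\}$ is smallest.

Distinct sets $P,Q\subseteq Z\setminus\{w_0\}$ cannot have $|P\cap E|=|Q\cap E|$
for all $E\in\cE$. If they did, we could delete their common elements and assume
that they are disjoint, with $P\neq\emptyset$. Subtracting $\min_{v\in P}m(v)$
from every weight in $P$, and adding it to every weight in $Q$, would then
preserve \eqref{eq:weights} and shrink $Z$. As each $|P\cap E|$ lies between $0$
and $2K$, it follows that $2^{|Z|-1}\leq(2K+1)^{2\ell+1}$.

Restrict $\fA$ to $Z$ and give it the weights $m$, whose total is $|Y|$. Let $h$
send each world of the expansion to the world it copies. For $w\in Z$, the set
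$E=R(w)\cap X_i$ belongs to $\cE$, so each copy of $w$ has exactly $|E\cap Y|$
successors in $h^{-1}(X_i)$. By the marking, $|E\cap Y|\geq C_i$ if and only if
$|E|\geq C_i$. Thus Lemma~\ref{lem:transfer} applies: $\phi$ holds at the copy
of $w_0$, and seriality is preserved. The other four frame properties pass to
every restriction.
\end{proof}

To decide satisfiability in \NP, guess a weighted structure for the letters of
$\phi$ within these bounds, with weights in binary, and check that its frame is
in $\bigcap\cF$. All copies of a world satisfy the same formulas. We can
therefore evaluate the subformulas of $\phi$ in the expansion in polynomial
time, by summing the weights of successors. For \NP-hardness, note that a
satisfiable propositional formula has a model with a single reflexive world,
whose frame is in all five classes. This proves Theorem~\ref{thm:eucl}.

\section{Transitive frames}\label{sec:trans}

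We turn to Theorem~\ref{thm:trans}. Section~\ref{sec:upper} extracts a model
with at most $(K+1)^\ell$ worlds from an arbitrary transitive model, and
Section~\ref{sec:lower} gives a reduction from exponential tiling.

\subsection{Membership in \NEXPTIME}\label{sec:upper}

Fix $\phi$ and a transitive structure $\fA=(W,R,V)$, possibly infinite. If
$i\notin I(w)$, then giving $w$ new successors in $X_i$ might change the truth
value of $\Diamond_{\geq C_i}\psi_i$. We therefore regard the worlds in
\[
B(w)=\bigcup_{i\notin I(w)}\bigl(X_i\setminus R(w)\bigr)
\]
as \emph{barred} for $w$. By transitivity,
\begin{equation}\label{eq:mono}
wRv\quad\Longrightarrow\quad
R(v)\subseteq R(w),\quad I(v)\subseteq I(w),\quad B(w)\subseteq B(v).
\end{equation}
Define a relation $\hR$ on $W$ by
\[
w\hR v\quad\Longleftrightarrow\quad v\notin B(w)\ \text{ and }\ B(w)\subseteq B(v).
\]

\begin{lemma}\label{lem:relation}
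The relation $\hR$ is transitive and contains $R$. If $i\notin I(w)$, then
$|\hR(w)\cap X_i|<C_i$.
\end{lemma}

\begin{proof}
If $w\hR v$ and $v\hR u$, then $B(w)\subseteq B(v)\subseteq B(u)$ and
$u\notin B(v)$, so $w\hR u$. The inclusion $R\subseteq\hR$ follows from
\eqref{eq:mono}, since $R(w)$ is disjoint from $B(w)$. If $i\notin I(w)$, then
every world of $X_i$ outside $R(w)$ is barred for $w$. So $\hR(w)\cap X_i$ is
contained in $R(w)\cap X_i$, which has fewer than $C_i$ elements.
\end{proof}

Hence no restriction of $\hR$ can give a world too many successors, and it
remains to supply enough of them. Say that $Y\subseteq W$ \emph{supports} $w$ if
\[
|Y\cap\hR(w)\cap X_i|\geq C_i\qquad\text{for all }i\in I(w).
\]
This property passes to supersets of $Y$, and it depends on $w$ only through
$I(w)$ and $B(w)$. Call a set \emph{closed} if it supports each of its own
elements.

\begin{lemma}\label{lem:select}
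Every world $w$ belongs to a closed set of size at most $(K+1)^{|I(w)|}$.
\end{lemma}

\begin{proof}
We use induction on $k=|I(w)|$. If $k=0$, then $\{w\}$ is closed. Let $k>0$.
Among the worlds $v\in\{w\}\cup R(w)$ with $I(v)=I(w)$, choose one that
minimizes the natural number
\[
\sum_{i\notin I(w)}|R(v)\cap X_i|.
\]
For each $i\in I(w)$, pick $C_i$ elements of $R(v)\cap X_i$, and let $Y$ be the
set of all elements picked. Then $|Y|\leq K$ and
$Y\subseteq R(v)\subseteq R(w)$. Since $R\subseteq\hR$, the set $Y$ supports
both $v$ and $w$. By \eqref{eq:mono}, each $y\in Y$ falls under one of two
cases.
\begin{itemize}
\item $I(y)=I(w)$. Then $y$ was a candidate in the choice of $v$, and
$R(y)\subseteq R(v)$. Minimality forces $R(y)\cap X_i=R(v)\cap X_i$ for all
$i\notin I(w)$, so $B(y)=B(v)$. Since $Y$ supports $v$, it also supports $y$.
Put $Z_y=\{y\}$.
\item $I(y)\subsetneq I(w)$. By the inductive hypothesis, $y$ belongs to a
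closed set $Z_y$ of size at most $(K+1)^{k-1}$.
\end{itemize}
The set $\{w\}\cup\bigcup_{y\in Y}Z_y$ contains $Y$, and each of its elements is
supported by $Y$ or by some $Z_y$. It is therefore closed, and its size is at
most $1+K(K+1)^{k-1}\leq(K+1)^k$.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $\Tr\in\cF\subseteq\{\Rfl,\Ser,\Tr\}$. If $\phi$ is satisfiable over
$\bigcap\cF$, then it is satisfiable over a frame in $\bigcap\cF$ with at most
$(K+1)^\ell$ worlds. Hence satisfiability over $\bigcap\cF$ is in \NEXPTIME.
\end{corollary}

\begin{proof}
Let $\fA\models_{w_0}\phi$ with $(W,R)\in\bigcap\cF$. By
Lemma~\ref{lem:select}, $w_0$ belongs to a closed set $W'$ of size at most
$(K+1)^\ell$. Let $R'$ be the restriction of $\hR$ to $W'$, and let $h$ be the
inclusion map. Condition~\eqref{eq:transfer} holds for $i\in I(u)$ because $W'$
is closed, and for $i\notin I(u)$ by Lemma~\ref{lem:relation}. By
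Lemma~\ref{lem:transfer}, $\phi$ still holds at $w_0$, and $R'$ is serial if $R$
is. By Lemma~\ref{lem:relation}, $R'$ is transitive, and it is reflexive if $R$
is. Finally, $(K+1)^\ell=2^{O(\|\phi\|^2)}$, so such a model can be guessed and
checked in exponential time.
\end{proof}

\subsection{\NEXPTIME-hardness}\label{sec:lower}

Let $T$ be a finite set of colours, with relations
$\mathsf{H},\mathsf{V}\subseteq T\times T$, and let $G_n=\{0,\dots,2^n-1\}^2$. A
\emph{tiling} of $G_n$ is a map $f:G_n\to T$ such that, for $a,b\in G_n$, we
have $(f(a),f(b))\in\mathsf{H}$ whenever $b=a+(1,0)$, and
$(f(a),f(b))\in\mathsf{V}$ whenever $b=a+(0,1)$. We start from the same standard
fact as~\cite{KP09} (see~\cite[pp.~242\,ff.]{BGG97}). For a suitable fixed
$(T,\mathsf{H},\mathsf{V})$ and polynomial $q$ with $q(m)\geq m$, the following
problem is \NEXPTIME-hard: given colours $t_0,\dots,t_{m-1}$, decide whether
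$G_{q(m)}$ has a tiling $f$ with $f(k,0)=t_k$ for all $k<m$.

The modal part of the reduction does not mention tilings. Write
$[N]=\{1,\dots,N\}$. Let $P$ be a finite set of letters that includes
$x_1,\dots,x_N$. Suppose each $p\in P$ has a \emph{dependency set}
$D(p)\subseteq[N]$, with $D(x_i)=\{i\}$, and let $\theta$ be a propositional
formula over $P$. A \emph{solution} for $\theta$ is a family
$(\alpha_S)_{S\subseteq[N]}$ of truth assignments to $P$ such that
\begin{itemize}
\item $\alpha_S$ makes $x_i$ true exactly when $i\in S$;
\item for each $p\in P$, the value $\alpha_S(p)$ depends only on $S\cap D(p)$;
\item every $\alpha_S$ satisfies $\theta$.
\end{itemize}

We shall represent each set $S$ by a world, using new letters $z_0,\dots,z_N$ to
record $|S|$. Let $\Gamma$ be the conjunction of all formulas
\begin{align}
z_k\wedge\neg x_i&\rightarrow\Diamond(z_{k+1}\wedge x_i),\label{eq:step}\\
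z_k\wedge\neg x_i\wedge\lambda&\rightarrow\Box(z_{k+1}\wedge x_i\rightarrow\lambda)
 &&(p\in P,\ i\notin D(p),\ \lambda\in\{p,\neg p\}),\label{eq:copy}\\
z_k\wedge\neg x_i\wedge\neg x_j&\rightarrow
 \Diamond_{\leq1}(z_{k+2}\wedge x_i\wedge x_j)&&(i\neq j),\label{eq:merge}
\end{align}
where $i,j\in[N]$ and $k$ takes all values for which the letters exist.
Informally, any missing element $i$ can be added to a set; adding it leaves
unchanged the letters that do not depend on $i$; and two additions commute. Put
\[
\Phi=z_0\wedge\neg x_1\wedge\dots\wedge\neg x_N\wedge\boxdot(\theta\wedge\Gamma).
\]
The size of $\Phi$ is polynomial in $|P|+\|\theta\|$, and its modal subscripts
are all $0$ or $1$.

\begin{lemma}\label{lem:sound}
If $\Phi$ is satisfiable over a transitive frame, then $\theta$ has a solution.
\end{lemma}

\begin{proof}
Let $\Phi$ hold at $w_0$ in a transitive structure, so that $\theta\wedge\Gamma$
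holds throughout $\{w_0\}\cup R(w_0)$. By induction on $|S|$, we find worlds
$w_S\in\{w_0\}\cup R(w_0)$, for $S\subseteq[N]$, such that
\begin{enumerate}
\item[(a)] $w_S$ satisfies $z_{|S|}$, and satisfies $x_i$ exactly when $i\in S$;
\item[(b)] $w_S$ is a successor of $w_{S\setminus\{i\}}$ for every $i\in S$.
\end{enumerate}
Take $w_\emptyset=w_0$. Now let $S\neq\emptyset$. For each $i\in S$,
\eqref{eq:step} gives a successor $v_i$ of $w_{S\setminus\{i\}}$ satisfying
$z_{|S|}\wedge x_i$. By \eqref{eq:copy}, these two worlds agree on every $x_j$
with $j\neq i$, so $v_i$ is as required in~(a). If $i,j\in S$ are distinct, then
by (b) and transitivity both $v_i$ and $v_j$ are successors of
$w_{S\setminus\{i,j\}}$. Both satisfy $z_{|S|}\wedge x_i\wedge x_j$, so
$v_i=v_j$ by \eqref{eq:merge}. Thus all the $v_i$ are one world, which lies in
$R(w_0)$ and which we take as $w_S$.

Let $\alpha_S$ be the assignment to $P$ at $w_S$; it satisfies $\theta$. If
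$i\in S\setminus D(p)$, then (a), (b) and \eqref{eq:copy} give
$\alpha_S(p)=\alpha_{S\setminus\{i\}}(p)$. Removing these elements one at a time
yields $\alpha_S(p)=\alpha_{S\cap D(p)}(p)$. So the $\alpha_S$ form a solution.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\theta$ has a solution, then $\Phi$ is satisfiable over a reflexive
transitive frame.
\end{lemma}

\begin{proof}
Take the subsets of $[N]$ as worlds, with $\subseteq$ as the accessibility
relation. At $S$, interpret $P$ by $\alpha_S$, and make $z_k$ true exactly when
$|S|=k$. Let $|S|=k$ and $i\notin S$. Then $S\cup\{i\}$ is the unique successor
of $S$ satisfying $z_{k+1}\wedge x_i$, and it agrees with $S$ on every $p$ with
$i\notin D(p)$. This gives \eqref{eq:step} and \eqref{eq:copy}. If also
$j\notin S\cup\{i\}$, then $S\cup\{i,j\}$ is the unique successor satisfying
$z_{k+2}\wedge x_i\wedge x_j$, which gives \eqref{eq:merge}. Since $\theta$ holds
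everywhere, $\Phi$ holds at $\emptyset$.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $\mathcal{K}$ be a class of frames with
$\Rfl\cap\Tr\subseteq\mathcal{K}\subseteq\Tr$. Satisfiability over $\mathcal{K}$
is \NEXPTIME-hard, even for formulas whose subscripts are at most $1$.
\end{corollary}

\begin{proof}
Given $t_0,\dots,t_{m-1}$, put $n=q(m)$ and $N=4n$. Read the truth values of
$x_1,\dots,x_{2n}$ as the binary coordinates of a point $a\in G_n$, and those of
$x_{2n+1},\dots,x_{4n}$ as the coordinates of a point $b\in G_n$. Let $P$ consist
of the $x_i$ and of letters $c_t,c'_t$ for $t\in T$, with
\[
D(c_t)=\{1,\dots,2n\},\qquad D(c'_t)=\{2n+1,\dots,4n\}.
\]
Let $\theta$ say that exactly one letter $c_s$ and exactly one letter $c'_t$ are
true, and that for these colours $s$ and $t$,
\begin{align*}
b=a&\ \Rightarrow\ s=t, &
b=a+(1,0)&\ \Rightarrow\ (s,t)\in\mathsf{H},\\
a=(k,0)&\ \Rightarrow\ s=t_k\quad(0\leq k<m), &
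b=a+(0,1)&\ \Rightarrow\ (s,t)\in\mathsf{V}.
\end{align*}
Equality and successor on $n$-bit numbers have propositional definitions with
$O(n^2)$ occurrences of letters; for successor, take a disjunction over the
position at which the carry stops. So $\theta$, and with it $\Phi$, can be
written in polynomial time.

By the choice of dependency sets, a solution for the two ``exactly one''
conditions is the same thing as a pair of maps $f,f':G_n\to T$, with $s=f(a)$
and $t=f'(b)$. As $S$ ranges over the subsets of $[N]$, the pair $(a,b)$ ranges
over $G_n\times G_n$. The displayed conditions therefore say precisely that
$f=f'$, that $f(k,0)=t_k$ for $k<m$, and that $f$ is a tiling. Hence the tiling
instance is positive if and only if $\theta$ has a solution. By
Lemmas~\ref{lem:sound} and~\ref{lem:complete}, this happens if and only if
$\Phi$ is satisfiable over $\mathcal{K}$.
\end{proof}

Reflexive frames are serial, so Corollary~\ref{cor:lower} applies to every class
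$\bigcap\cF$ of Theorem~\ref{thm:trans}. Together with
Corollary~\ref{cor:upper}, this proves the theorem.

\section{Conclusion}

We have reproved the two main theorems of~\cite{KP09}. The upper bounds allow
binary subscripts, and the lower bounds use no subscript above $1$, so the
results hold under either coding. In the transitive case, the upper bound rests
on choosing witnesses at a world where the bounded counts have stopped
decreasing: each witness then either satisfies fewer of the formulas
$\Diamond_{\geq C_i}\psi_i$ or can reuse the same witnesses. The lower bound
rests on the fact that $\Diamond_{\leq1}$ can make two steps commute, which is
enough to build a Boolean lattice of exponential size.

\end{document}
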